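\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Two-distance Euclidean 2-designs]{On two-distance Euclidean 2-designs and coherent configurations of types (2,2;3) and (3,2;3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lison\v ek's two-distance set of $45$ points in $\R^8$ consists of a regular simplex and a strongly regular graph. Bannai, Bannai, Lee, Xiang and Yu proved by computer that no other coherent configuration of type $(2,2;3)$ has a natural embedding as a two-distance set. They asked whether the coherent configuration can be removed from the hypothesis, and whether type $(3,2;3)$ gives any example. We answer both questions. We show, without a computer, that a two-distance Euclidean $2$-design containing a regular simplex centered at the origin is either Lison\v ek's set or the simplex with its center. Hence coherence can be removed when the simplex and the graph are concentric, while an example with $34$ points shows that it cannot be removed in general. We also show that every Latin square of order $9$ gives a two-distance set of type $(3,2;3)$ with $117$ points in $\R^{24}$. Finally, a natural two-distance embedding of an arbitrary coherent configuration has at most two fibers, and we determine those with two fibers in all dimensions up to $47$.
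\end{abstract}
\maketitle

\section{Introduction}

A finite set $X\subset\R^d$ is a \emph{two-distance set} if exactly two numbers occur as distances between distinct points of $X$. By Bannai, Bannai and Stanton \cite{BBS} and Blokhuis \cite{Blokhuis}, such a set satisfies
\begin{equation}\label{eq:bound}
|X|\le\binom{d+2}{2}.
\end{equation}
Lison\v ek \cite{Lisonek} found the following set, for which equality holds.

\begin{example}[Lison\v ek]\label{ex:lisonek}
Let $e_1,\dots,e_9$ be the standard basis of $\R^9$ and let $\mathbf 1$ be their sum. The $9$ points $\frac13\mathbf 1-e_i$ and the $36$ points $e_i+e_j$ $(i<j)$ lie in a hyperplane, and their squared distances are $2$ and $4$. The first part is a regular simplex. The second is the spherical embedding of the Johnson graph $J(9,2)$, with the same center.
\end{example}

The two parts are the fibers of a coherent configuration of type $(2,2;3)$. Bannai, Bannai, Lee, Xiang and Yu \cite[Theorem 1.3]{BBLXY} proved that this is the only configuration of that type whose natural embedding can be scaled to a two-distance set. Their proof uses inequalities verified by computer and the classification of tight combinatorial $4$-designs. In \cite[Section 6]{BBLXY} they raise, among others, the following questions.
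\begin{enumerate}
\item[(Q1)] Suppose that a two-distance set in $\R^d$ contains a regular simplex and the embedding of a strongly regular graph by a primitive idempotent of rank $d$. Does their theorem survive if no coherent configuration is assumed?
\item[(Q2)] Is any two-distance set the natural embedding of a configuration of type $(3,2;3)$?
\end{enumerate}
Here and below, a regular simplex in $\R^d$ has $d+1$ vertices.

We replace the combinatorial hypothesis by a condition on moments. A nonempty finite set $Y\subset\R^d$ is a \emph{Euclidean $2$-design} if $\sum_{y\in Y}y=0$ and $\sum_{y\in Y}yy^{\mathsf T}$ is a scalar matrix. It is a \emph{spherical $2$-design} if, in addition, all its points have the same positive norm.

\begin{theorem}[Main result]\label{thm:main}
Let $X\subset\R^d$ be a two-distance set which is a Euclidean $2$-design and contains a regular simplex $X_1$ centered at the origin. Then either $X=X_1\cup\{0\}$, or $d=8$ and $X$ is similar to Lison\v ek's set.
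\end{theorem}

We do not assume that $X\setminus X_1$ lies on a sphere, or that it carries a strongly regular graph or a block design. For (Q1) we obtain the following consequence.

\begin{corollary}\label{cor:Q1}
Let a two-distance set $X\subset\R^d$ contain a regular simplex $X_1$ and a translate $X_2\ne X_1$ of a spherical $2$-design, for instance an embedded strongly regular graph as in (Q1). Assume one of the following:
\begin{enumerate}
\item[(a)] $X_1$ and $X_2$ have the same center;
\item[(b)] $X_1\cap X_2=\emptyset$, and the number of points of $X_1$ at the shorter distance from $y$ is the same for all $y\in X_2$.
\end{enumerate}
Then $d=8$ and $X$ is similar to Lison\v ek's set.
\end{corollary}

Case (b) contains the theorem of \cite{BBLXY}, and it retains only one valency of the coherent configuration. Some such condition is necessary. In Example \ref{ex:34}, a regular simplex and the embedded $5\times5$ lattice graph form a two-distance set of $34$ points in $\R^8$. So the answer to (Q1) is positive for concentric parts and negative in general.

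Next we remove the simplex. Call a two-distance set $X\subset\R^d\setminus\{0\}$ \emph{layered} if it is a Euclidean $2$-design and some proper subset of it is a spherical $2$-design. Every natural two-distance embedding of a coherent configuration with at least two fibers is layered, whatever its type (Lemma \ref{lem:natural}).

\begin{theorem}\label{thm:structure}
Let $X\subset\R^d$ be a layered two-distance set, and write the ratio of its squared distances as $(k-1):k$ with $k>1$.
\begin{enumerate}
\item $X$ is the union of two spherical $2$-designs of different radii and sizes. It is a natural embedding of a coherent configuration with these two fibers. The type is $(2,2;3)$ for Lison\v ek's set and $(3,2;3)$ otherwise.
\item $k$ is an integer, and $4k(k-1)\le d\le\frac92k(k-1)-1$.
\item If one fiber is an imprimitive strongly regular graph, then $k\equiv3\pmod 6$ and $d=\frac32(k-1)(3k-1)$. That fiber has $\frac32k(3k-1)$ points and the other has $\frac{27}4k(k-1)^2$.
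\end{enumerate}
\end{theorem}

The first case of (3) does occur, and this answers (Q2). Call a set $\mathcal C\subset\F_3^{12}$ of $81$ words an \emph{admissible code} if its Hamming distances lie in $\{6,9\}$ and any two coordinates show each pair of symbols $9$ times. Example \ref{ex:117} attaches to it a set $X(\mathcal C)$ of $36+81$ points in $\R^{24}$.

\begin{theorem}\label{thm:47}
Up to similarity, the layered two-distance sets in $\R^d$ with $d\le47$ are exactly Lison\v ek's set and the sets $X(\mathcal C)\subset\R^{24}$, where $\mathcal C$ is an admissible code. The latter have type $(3,2;3)$. Every Latin square of order $9$ gives an admissible code, and squares from different main classes give non-similar sets.
\end{theorem}

Nozaki and Shinohara \cite{NS} determined the points which can be added to a regular simplex in a two-distance set. Their formula for the dimension corresponds to the simplex case of our equation \eqref{eq:B}. Bannai and Bannai \cite{BB} and Suda \cite{Suda} showed how unions of spherical designs give coherent configurations, and the coherence in Lemma \ref{lem:coherent} is an instance of Suda's theorem. In Proposition \ref{prop:simplex} we trap an integer in a short interval. This is the method of auxiliary functions used in \cite{Xiang,BBLXY}, but our parameters make the function simple enough to handle by hand.

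The paper is arranged as follows. Section 2 recalls designs, coherent configurations and their embeddings. Section 3 derives a system of Diophantine equations for layered sets, and Section 4 solves it in the cases we need. Section 5 contains the two examples and the proofs of the results above. Section 6 lists what remains open.

\section{Preliminaries}

\subsection{Euclidean and spherical 2-designs}
Our Euclidean $2$-designs are those of Neumaier and Seidel \cite{NeuS} with constant weight. For such a design $Y$ we write $\sum_{y\in Y}yy^{\mathsf T}=t_YI$. If $Y$ is spherical with squared radius $\rho$, then $t_Y=|Y|\rho/d>0$. In that case $Y$ spans $\R^d$ affinely, so $|Y|\ge d+1$. Equality holds if and only if $Y$ is a regular simplex \cite{DGS}, that is, if and only if $Y$ has only one distance. The embedding of a strongly regular graph by a nonprincipal primitive idempotent of rank $d$ is a spherical $2$-design in $\R^d$. All embeddings in this paper are injective.

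\subsection{Coherent configurations}
A \emph{coherent configuration} \cite{Higman} on a finite set $\Omega$ is a partition of $\Omega\times\Omega$ into relations such that the span $\mathcal A$ of their adjacency matrices contains $I$ and is closed under transposition and multiplication. The relations inside the diagonal divide $\Omega$ into \emph{fibers} $F_1,\dots,F_f$. For $f=2$, the \emph{type} is $(s_{11},s_{12};s_{22})$, where $s_{ij}$ counts the relations in $F_i\times F_j$. A fiber with three symmetric relations carries a strongly regular graph. This graph is \emph{imprimitive} if it or its complement is a disjoint union of cliques. We write $J$ for an all-one matrix of any size.

\subsection{Natural embeddings}
Suppose that a nonprincipal irreducible representation of $\mathcal A$ has real matrix units $\epsilon_{ij}\in\mathcal A$ $(1\le i,j\le f)$, where $\epsilon_{ij}$ is supported on $F_i\times F_j$ and
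\[
\epsilon_{ij}\epsilon_{jl}=\epsilon_{il},\qquad \epsilon_{ij}^{\mathsf T}=\epsilon_{ji},\qquad \epsilon_{ij}J=0 .
\]
Then $E=\frac1f\sum_{i,j}\epsilon_{ij}$ is an orthogonal projection, and we identify its image with $\R^d$. A \emph{natural embedding} is an injective map which sends $x\in F_i$ to $\lambda_iEe_x$, where the $\lambda_i$ are nonzero reals. For type $(2,2;3)$ this is the embedding of \cite[Section 2]{BBLXY}.

\begin{lemma}\label{lem:natural}
A natural embedding sends each fiber to a spherical $2$-design. If $f\ge2$ and the image is a two-distance set, then the image is layered.
\end{lemma}

\begin{proof}
Let $I_i$ be the diagonal projection onto $F_i$. The diagonal of $E\in\mathcal A$ is constant on $F_i$. Moreover $\sum_{x\in F_i}Ee_x=0$ and $\sum_{x\in F_i}Ee_x(Ee_x)^{\mathsf T}=EI_iE=E/f$. This proves the first claim. The second follows because a disjoint union of Euclidean $2$-designs is again one.
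\end{proof}

\section{Equations of a layered two-distance set}

We scale every two-distance set $X$ so that its squared distances are $2k-2$ and $2k$, where $k>1$ is real. Put $K=k(k-1)$. The aim of this section is the next theorem.

\begin{theorem}\label{thm:eq}
Let $X\subset\R^d$ be layered. Then $X=X_1\cup X_2$, where $X_1,X_2$ are spherical $2$-designs with squared radii $\rho_1\ne\rho_2$. Put
\[
n_i=|X_i|,\qquad t_i=\frac{n_i\rho_i}{d},\qquad q=\frac{2}{\rho_2-\rho_1},\qquad w_i=\frac{n_i}{q^2}.
\]
Then $k$, $t_i$, $w_i$, $qw_i$ and $qK$ are integers, and for $i=1,2$,
\begin{align}
\frac K{w_1}+\frac K{w_2}&=2+\frac4d,\label{eq:A}\\
(n_i-1)\Bigl(1-\frac{4K}d\Bigr)&=\frac{(w_i-K)^2}{w_i}-1=\frac{(w_i-k^2)(w_i-(k-1)^2)}{w_i},\label{eq:B}\\
2(d+1)t_i&=(2k-1)n_i+(-1)^iq(w_i+K).\label{eq:C}
\end{align}
\end{theorem}

Exchanging $X_1$ and $X_2$ changes the sign of $q$ and preserves the statement.

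\subsection{The two layers}
For $x,y\in X$ let
\[
B(x,y)=k-\tfrac12\|x-y\|^2=\langle x,y\rangle+k-\tfrac12\bigl(\|x\|^2+\|y\|^2\bigr).
\]
Thus $B=A+kI$, where $A$ is the adjacency matrix of the graph of the shorter distance. In particular
\begin{equation}\label{eq:quad}
B(x,y)\bigl(B(x,y)-1\bigr)=K\delta_{xy}.
\end{equation}

\begin{lemma}\label{lem:layers}
Let $X$ be a two-distance set and let $X_1\subsetneq X$ be a spherical $2$-design of squared radius $\rho_1$.
\begin{enumerate}
\item No point of $X\setminus X_1$ has squared norm $\rho_1$.
\item If $X$ is a Euclidean $2$-design, then $X\setminus X_1$ is either $\{0\}$ or a spherical $2$-design.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Euclidean $2$-design $Y\subset X$ put $v_Y=\sum_{y\in Y}\|y\|^2y$ and
\[
f_Y(\rho)=t_Y\rho+\sum_{y\in Y}\Bigl(k-\frac{\rho+\|y\|^2}2\Bigr)\Bigl(k-1-\frac{\rho+\|y\|^2}2\Bigr).
\]
This is a quadratic polynomial with leading coefficient $|Y|/4$. Summing \eqref{eq:quad} over $y\in Y$ gives
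\begin{equation}\label{eq:moment}
f_Y(\|x\|^2)-\langle x,v_Y\rangle=\begin{cases}K,&x\in Y,\\0,&x\in X\setminus Y.\end{cases}
\end{equation}
Since $v_{X_1}=0$, this proves (1).

In (2), the set $X_2=X\setminus X_1$ is a Euclidean $2$-design. By \eqref{eq:moment}, $\langle x,v_{X_2}\rangle$ is constant on $X_1$. As $X_1$ spans $\R^d$ affinely, $v_{X_2}=0$. The polynomial $f_{X_1}/|X_1|-f_{X_2}/|X_2|$ has degree at most one. By \eqref{eq:moment} its value is $K/|X_1|$ at $\rho_1$, and $-K/|X_2|$ at $\|y\|^2$ for every $y\in X_2$. So it is not constant, and all points of $X_2$ have the same norm.
\end{proof}

\begin{remark}
By the lemma, a two-distance set cannot be a disjoint union of three or more spherical $2$-designs. Indeed, two of them would lie on one sphere by (2), contrary to (1). So a coherent configuration with a natural two-distance embedding has at most two fibers.
\end{remark}

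Until the end of Section 4, $X$ is layered. Lemma \ref{lem:layers} gives the decomposition $X=X_1\cup X_2$ of Theorem \ref{thm:eq}, whose notation we keep. Put $p_{ij}=k-\frac12(\rho_i+\rho_j)$ and $p=p_{12}$, so that
\[
p_{11}=p+\frac1q,\qquad p_{22}=p-\frac1q .
\]
For $Y=X_i$ and $x\in X_j$, equation \eqref{eq:moment} becomes
\begin{equation}\label{eq:ij}
\frac{\rho_i\rho_j}{d}+p_{ij}(p_{ij}-1)=\frac{K\delta_{ij}}{n_i}.
\end{equation}
The case $i\neq j$ shows that $0<p<1$.

\subsection{The coherent configuration}
Let $G$ be the Gram matrix of $X$. We indicate the blocks of $G$, $A$ and $B$ on $X_i\times X_j$ by subscripts. Since each $X_j$ is a $2$-design,
\begin{equation}\label{eq:G}
B_{ij}=G_{ij}+p_{ij}J,\qquad G_{ij}J=0,\qquad JG_{ij}=0,\qquad G_{ij}G_{jl}=t_jG_{il}.
\end{equation}
Every row of $B_{ij}$ has sum $n_jp_{ij}$. As $0<p<1$, both $0$ and $1$ occur in $B_{12}$.

\begin{lemma}\label{lem:coherent}
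Partition each $X_i\times X_j$ according to distance. The result is a coherent configuration with two relations in $X_1\times X_2$, and $X$ is a natural embedding of it.
\end{lemma}

\begin{proof}
Extend all blocks by zeros. The adjacency matrices of the partition span the same space as the matrices $I_i$, $J_{ij}$ and $G_{ij}$. This space is an algebra by \eqref{eq:G}. The matrices $\epsilon_{ij}=G_{ij}/\sqrt{t_it_j}$ are matrix units spanning an ideal of it. The embedding with $\lambda_i=\sqrt{2t_i}$ has Gram matrix $G$.
\end{proof}

The next lemma is a form of the Krein condition and of the absolute bound for coherent configurations \cite{Hobart,HW}. We give a direct proof.

\begin{lemma}\label{lem:krein}
The $2\times2$ matrix $C$ with entries $C_{ij}=K\delta_{ij}/t_i+1-2p_{ij}$ is positive semidefinite. If $|X|>\binom{d+1}2+1$, then $\det C=0$.
\end{lemma}

\begin{proof}
The matrix $H=(\langle x,y\rangle^2)_{x,y\in X}$ is the Gram matrix of the symmetric matrices $xx^{\mathsf T}$. So it is positive semidefinite of rank at most $\binom{d+1}2$. By \eqref{eq:quad},
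\[
H_{ij}=K\delta_{ij}I+(1-2p_{ij})G_{ij}+p_{ij}(1-p_{ij})J .
\]
Let $U_i$ be the $n_i\times d$ matrix with rows $x^{\mathsf T}/\sqrt{t_i}$, $x\in X_i$. Its columns are orthonormal and have sum zero, and $G_{ij}=\sqrt{t_it_j}\,U_iU_j^{\mathsf T}$. Hence $\R^X$ splits into three $H$-invariant subspaces. On the span of the characteristic vectors of $X_1$ and $X_2$, the map $H$ is nonzero. On the span of the $2d$ columns of $U_1$ and $U_2$, it acts as $(\sqrt{t_it_j}\,C_{ij})\otimes I_d$. On the orthogonal complement of these two spaces, it acts as $KI$. Thus $C$ is positive semidefinite, and $\det C\ne0$ implies $\operatorname{rank}H\ge|X|-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}
\begin{proof}[Proof of Theorem \ref{thm:eq}]
Add the cases $(1,1)$ and $(2,2)$ of \eqref{eq:ij} and subtract twice the case $(1,2)$. This gives $K/n_1+K/n_2=(2+4/d)/q^2$, which is \eqref{eq:A}.

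By symmetry it suffices to prove \eqref{eq:B} and \eqref{eq:C} for $i=1$. Put $b=2k-1-2(1+1/d)\rho_1$. The difference of the cases $(1,1)$ and $(1,2)$ of \eqref{eq:ij} is $b/q-1/q^2=K/n_1$. Hence $n_1b=q(w_1+K)$, which is \eqref{eq:C}. The case $(1,1)$ can be written as $b^2=4K+1-4K(1+1/d)(1-1/n_1)$. Therefore
\[
\frac{(w_1+K)^2}{w_1}=n_1b^2=4K+1+(n_1-1)\Bigl(1-\frac{4K}d\Bigr),
\]
which is \eqref{eq:B}.

We turn to integrality. By \eqref{eq:G},
\begin{equation}\label{eq:BB}
B_{ij}B_{jl}=t_jB_{il}+\gamma^j_{il}J,\qquad\text{where }\gamma_{il}^j=n_jp_{ij}p_{jl}-t_jp_{il}.
\end{equation}
In particular $A_{1j}A_{j2}=(t_j-k)B_{12}+\gamma_{12}^jJ$. Both $0$ and $1$ occur in $B_{12}$, so $t_j-k$ is an integer. The number
\[
p=k-\frac d2\Bigl(\frac{t_1}{n_1}+\frac{t_2}{n_2}\Bigr)
\]
is rational, being the average of a row of $B_{12}$. Hence $k\bigl(1-\frac d{2n_1}-\frac d{2n_2}\bigr)$ is rational, and so is $k$, because $n_i>d$. Also $\operatorname{rank}B\le d+2<|X|$, so $-k$ is an eigenvalue of $A$. Thus $k$ is an integer. (For $|X|>2d+3$ this is the theorem of Larman, Rogers and Seidel \cite{LRS}.)

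Now $B$ is an integer matrix and $t_j$ is an integer. By \eqref{eq:BB} every $\gamma^j_{il}$ is an integer, and so is every row sum $n_jp_{ij}$. Since $p_{1j}-p_{2j}=1/q$, the numbers
\[
qw_j=n_j(p_{1j}-p_{2j}),\qquad w_j=\gamma^j_{11}-2\gamma^j_{12}+\gamma^j_{22}
\]
are integers. Finally, $qK$ is an integer by \eqref{eq:C}.
\end{proof}

\section{Integer solutions of the system}

We first bound the dimension. Then we treat three cases: a simplex fiber, an imprimitive fiber, and the smallest possible dimension.

\begin{proposition}\label{prop:range}
We have $4K\le d\le\frac92K-1$. If $n_1\le n_2$, then $K/2\le w_1\le(k-1)^2$ and $w_2\ge k^2$. In particular $n_1\neq n_2$.
\end{proposition}

\begin{proof}
Suppose $d\le4K-1$. As $n_i-1\ge d$, the left side of \eqref{eq:B} is at most $-1$. This forces $w_1=w_2=K$, contrary to \eqref{eq:A}. So $d\ge4K$, and by \eqref{eq:B} neither $w_i$ lies strictly between $(k-1)^2$ and $k^2$.

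Let $n_1\le n_2$, that is, $w_1\le w_2$. Then \eqref{eq:A} gives $w_1<K$, hence $w_1\le(k-1)^2$. By \eqref{eq:A} again,
\[
\frac K{w_2}\le2+\frac1K-\frac k{k-1}=\frac{k-1}k,
\]
so $w_2\ge k^2$. Also $K/w_1<2+1/K$, so $K<2w_1+1$, and $K\le2w_1$ by integrality. The function $(w-K)^2/w$ decreases on $(0,K)$, so \eqref{eq:B} yields
\[
d-4K\le\frac{(w_1-K)^2}{w_1}-1\le\frac K2-1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:simplex}
If $X_1$ is a regular simplex, then $|q|=3$, $d+1=\frac92K$ and $n_2=\binom{d+1}2$.
\end{proposition}

\begin{proof}
For $n_1=d+1$, equation \eqref{eq:B} reads $n_1=(w_1+K)^2/w_1$. Hence $|q|=1+K/w_1$. Put
\[
\theta=3-|q|=2-\frac K{w_1},\qquad h=\frac{4w_2}d>0 .
\]
Since $n_1\le n_2$, Proposition \ref{prop:range} gives $\theta\ge0$. Equation \eqref{eq:A} says that $h=K-\theta w_2$. Our auxiliary quantity is
\[
\theta h=\theta K-\theta^2w_2=3K-|q|K-9w_2+6|q|w_2-n_2,
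\]
which is an integer by Theorem \ref{thm:eq}. On the other hand,
\[
0\le\theta h=\frac{4\theta w_2}{d}=\frac{4(K-h)}d<\frac{4K}d\le1 .
\]
Therefore $\theta=0$. So $|q|=3$, $w_1=K/2$ and $w_2=Kd/4$, and the claim follows from $n_i=9w_i$.
\end{proof}

\begin{proposition}\label{prop:imprimitive}
If $X_1$ carries an imprimitive strongly regular graph, then $q=3$, $k\equiv3\pmod6$, and
\[
d=\tfrac32(k-1)(3k-1),\qquad n_1=\tfrac32k(3k-1),\qquad n_2=\tfrac{27}4k(k-1)^2 .
\]
\end{proposition}

\begin{proof}
We do not assume $n_1\le n_2$ here. The matrix $B_{11}$ has rank at most $d+1<n_1$, so $-k\le-2$ is an eigenvalue of $A_{11}$. Hence the graph of the shorter distance on $X_1$ is not a disjoint union of cliques. It is thus complete multipartite, and its parts have size $k$. Let $m$ be the number of parts.

The rows of $B_{11}$ have sum $n_1=mk$, so $p_{11}=1$ and $\rho_1=k-1$. Then $G_{11}$ is block diagonal with blocks $kI-J$. So $d=m(k-1)$, and the vectors of each part have sum zero. Summing $B(x,y)$ over $x$ in one part, for a fixed $y\in X_2$, shows that $kp=k-k/q$ is an integer. Since $0<p<1$, we can write
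\[
q=u/v,\qquad k=gu,\qquad e=u-v,
\]
with positive integers $u,v,g,e$ and $\gcd(u,v)=1$. The case $(1,2)$ of \eqref{eq:ij} becomes
\[
mve=u\bigl(u(k-1)+2v\bigr).
\]
Reducing modulo $v$ and modulo $e$ gives $v\mid k-1$ and $e\mid k+1$. Write $k-1=vs$. Then $me=u(us+2)$ and $\gcd(us,e)\mid2$. From $w_1=mkv^2/u^2$ and \eqref{eq:A} we get
\[
\frac K{w_2}=2-\frac{u^2s^2-4}{mvs}=\frac L{uvs},\qquad\text{where }L=us(3v-u)+2e .
\]
So $L>0$, $w_2=v^2g(us)^2/L$ and $n_2=u^2g(us)^2/L$. It follows that $L\mid g(us)^2$.

We claim that $L\mid4g$. No odd prime divides both $L$ and $us$, so the odd part of $L$ divides $g$. If $4\nmid us$, the claim now follows from $L\mid g(us)^2$. If $4\mid us$, then $4\nmid e$. For odd $e$ we have $L\equiv2\pmod4$. For even $e$, the number $3v-u$ is even and $L\equiv4\pmod8$. This proves the claim.

Suppose $3v<u$. Then $0<L<u(2-s)$, so $s=1$ and $k=v+1<u$. This contradicts $u\mid k$.

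Suppose $3v>u$. Then
\[
u^2s+2ue\le uL\le4k=4vs+4 .
\]
But $u^2\ge(v+1)^2\ge4v$ and $2ue\ge4$. So equality holds throughout, which means $u=2$, $v=1$ and $L=4g$. Then $n_2=4(k-1)^2<4K\le d$, which is impossible.

Hence $u=3$, $v=1$, $e=2$ and $L=4$. So $3\mid k$, $2\mid k+1$ and $m=\frac32(3k-1)$, and the formulas follow.
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $d=4K$ and $n_1\le n_2$. Then $n_1=(k-1)^2q^2$ and $n_2=k^2q^2$, and $q$ is an integer with
\[
|q|\ge3,\qquad 2k-1\mid q(q+2),\qquad q^2-q\le2K+2 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:B} and Proposition \ref{prop:range}, $w_1=(k-1)^2$ and $w_2=k^2$. These are coprime and $qw_1,qw_2$ are integers, so $q$ is an integer. From $n_1>d$ we get $|q|\ge3$. Put $a=2k-1$, so that $d+1=a^2$. Then \eqref{eq:C} gives
\begin{equation}\label{eq:t}
2at_1=(k-1)q\bigl((k-1)q-1\bigr),\qquad 2at_2=kq(kq+1).
\end{equation}
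Since $2k\equiv1\pmod a$, the second equation implies $a\mid q(q+2)$.

From $\rho_i=dt_i/n_i$ we find $2p-1=(q+2)/(aq)$. Hence
\begin{align*}
t_1t_2\det C&=\Bigl(K-\frac{2t_1}q\Bigr)\Bigl(K+\frac{2t_2}q\Bigr)-(2p-1)K(t_1+t_2)\\
&=\frac K{2a^2}\Bigl[2\bigl(ka+1-(k-1)q\bigr)\bigl((k-1)a+1+kq\bigr)-(q+2)\bigl((2K+1)q+1\bigr)\Bigr]\\
&=\frac K2\,(2K+2+q-q^2).
\end{align*}
This is nonnegative by Lemma \ref{lem:krein}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Sets containing a regular simplex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $X\ne X_1\cup\{0\}$. By Lemma \ref{lem:layers}, $X$ is layered, with $X_2=X\setminus X_1$. By Proposition \ref{prop:simplex}, $q=\pm3$, $d+1=\frac92K$ and $|X|=\binom{d+1}2+d+1$. So the matrix $C$ of Lemma \ref{lem:krein} is positive semidefinite and singular. The squared edge length of the simplex is $2t_1$, so $t_1$ is $k$ or $k-1$.

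Suppose $t_1=k$, and write $z=k-1$. Then $p_{11}=k/(d+1)=2/(9z)$, and $p>0$ forces $q=-3$. Therefore
\[
t_2=\frac{d+1}2\Bigl(\rho_1-\frac23\Bigr)=\frac k4(9z^2+3z-2)>\frac{9kz^2}4 .
\]
This gives $K/t_2<2p_{11}$. Hence $C_{22}=K/t_2-\frac13-2p_{11}<0$, a contradiction.

Suppose $t_1=k-1$. Then $p_{11}=1+2/(9k)$, and $p<1$ forces $q=3$. Therefore
\[
C_{11}=\frac{(3k-4)(3k+1)}{9k},\qquad C_{12}=-\frac{3k+4}{9k},\qquad C_{22}>\frac{3k-4}{9k}.
\]
For $k\ge3$ we have $\bigl(\frac{3k+4}{3k-4}\bigr)^2\le\bigl(\frac{13}5\bigr)^2<3k+1$, so $\det C>0$. Hence $k=2$, $d=8$, $n_2=36$ and $p=7/9$.

Thus the simplex has squared edge length $2$, and each point of $X_2$ has squared distance $4$ from two of its vertices and $2$ from the other seven. A point of $\R^8$ is determined by its distances from the nine vertices. So each of the $36$ pairs of vertices occurs exactly once, and $X$ is determined by $X_1$. The set of Example \ref{ex:lisonek} has the same description, so it is congruent to $X$.
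\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q1}]
Place the center of $X_1$ at the origin, and let $\rho_1$ be its squared radius. In case (b), the sum
\[
\sum_{x\in X_1}\|x-y\|^2=(d+1)(\rho_1+\|y\|^2)
\]
is the same for all $y\in X_2$. Since $X_2$ lies on only one sphere, its center is $0$. So (a) holds in both cases.

If $X_1$ and $X_2$ had the same radius, Lemma \ref{lem:layers}(1) would give $X_2\subset X_1$, and hence $X_2=X_1$. So they are disjoint. Their union is a Euclidean $2$-design avoiding the origin, and it has two distances because it has more than $d+1$ points. By Theorem \ref{thm:main} it is similar to Lison\v ek's set. By \eqref{eq:bound} it is all of $X$.
\end{proof}

The next example shows that the corollary fails if neither (a) nor (b) is assumed. It is a subset of the $40$-point set of Adachi, Hayashi, Nozaki and Yamamoto \cite[Section 3]{AHNY}. Our only addition is the observation that their set contains a regular simplex.

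\begin{example}\label{ex:34}
Take $f_1,\dots,f_5\in\R^4$ with $\langle f_i,f_j\rangle=\delta_{ij}-\frac15$. In $\R^4\oplus\R^4$ let
\[
X_1=\{(-f_1-f_i,0):2\le i\le5\}\cup\{(0,-f_j):1\le j\le5\},\qquad X_2=\{(f_a,f_b):1\le a,b\le5\}.
\]
The nine points of $X_1$ have mutual squared distance $2$. The set $X_2$ has squared distances $2$ and $4$. It is the embedding of the $5\times5$ lattice graph, which is strongly regular with parameters $(25,8,3,2)$, by its primitive idempotent of rank $8$.

The squared distance from $(f_a,f_b)$ to $(-f_1-f_i,0)$ is $4$ if $a\in\{1,i\}$ and $2$ otherwise. Its squared distance to $(0,-f_j)$ is $4$ if $b=j$ and $2$ otherwise. So $X_1\cup X_2$ is a two-distance set with $34$ points. The centers of $X_1$ and $X_2$ are $(-f_1/3,0)$ and $0$.
\end{example}

\subsection{Sets of type (3,2;3)}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Part (2) follows from Theorem \ref{thm:eq} and Proposition \ref{prop:range}, and part (3) is Proposition \ref{prop:imprimitive}. The first two sentences of (1) follow from Theorem \ref{thm:eq}, Proposition \ref{prop:range} and Lemma \ref{lem:coherent}. A fiber has two relations if it is a regular simplex, and three otherwise. So Theorem \ref{thm:main} gives the type.
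\end{proof}

Orthogonal triangles have been combined with a ternary code before. This happens in the $277$-point set of Ge, Koolen and Munemasa \cite{GKM}, and in the construction of the Leech lattice from a deep hole of type $A_2^{12}$ \cite[Chapter 24]{CS}. We use the same pattern with other codes.

\begin{example}\label{ex:117}
Write $\R^{24}$ as an orthogonal sum of $12$ planes. In the $i$-th plane choose three vectors $u_{i,\xi}$ $(\xi\in\F_3)$ with squared norm $2$ and mutual inner product $-1$. For $c\in\F_3^{12}$ put
\[
y_c=-\frac13\sum_{i=1}^{12}u_{i,c_i},
\]
so that $\|y_c\|^2=8/3$. For an admissible code $\mathcal C$ let $X(\mathcal C)=X_1\cup X_2$, where $X_1$ consists of the $36$ vectors $u_{i,\xi}$ and $X_2=\{y_c:c\in\mathcal C\}$.

Inside $X_1$ the squared distances are $4$ and $6$. Inside $X_2$ they are $\frac23$ times the Hamming distances, so they lie in $\{4,6\}$. Next, $\langle u_{i,\xi},y_c\rangle$ is $-\frac23$ if $c_i=\xi$ and $\frac13$ otherwise. This gives squared distances $6$ and $4$. So $X(\mathcal C)$ is a two-distance set with $117$ points.

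The set $X_1$ is a spherical $2$-design with $t_1=3$. For any set $\mathcal C$ of $81$ words, $\sum_c y_c=0$ holds exactly when each coordinate shows each symbol $27$ times. In that case the diagonal $2\times2$ blocks of $\sum_cy_cy_c^{\mathsf T}$ equal $9I$, and the block $(i,j)$ with $i\ne j$ vanishes exactly when coordinates $i,j$ show each pair of symbols $9$ times. So $X_2$ is a spherical $2$-design and $X(\mathcal C)$ is layered. Neither layer is a simplex. By Lemma \ref{lem:coherent}, $X(\mathcal C)$ is a natural embedding of a coherent configuration of type $(3,2;3)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:47}]
We first construct admissible codes. The tetracode
\[
T=\{(\alpha,\beta,\alpha+\beta,\alpha-\beta):\alpha,\beta\in\F_3\}
\]
has nine words. Any two of them differ in exactly three places, and any two coordinates show each pair of symbols once. Let $\Lambda$ be a Latin square of order $9$ whose rows, columns and symbols are labeled by $T$. Put
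\[
\mathcal C_\Lambda=\{(r,c,\Lambda(r,c)):r,c\in T\}\subset T^3\subset\F_3^{12}.
\]
Two cells agree in at most one of row, column and symbol, so the Hamming distances are $6$ and $9$. Any two of the three components run over $T\times T$ exactly once, so any two coordinates show each pair of symbols $9$ times. Hence $\mathcal C_\Lambda$ is admissible.

The graph of the shorter distance on the outer layer of $X(\mathcal C_\Lambda)$ is the Latin square graph of $\Lambda$. Its cliques of size $9$ are the rows, the columns and the symbol classes, because a clique contained in none of these has at most four cells. Two of these cliques are disjoint exactly when they are of the same kind. So the similarity class of $X(\mathcal C_\Lambda)$ determines the main class of $\Lambda$.

Lison\v ek's set, centered at the origin, is layered, and so is every $X(\mathcal C)$. Conversely, let $X$ be layered with $d\le47$ and $n_1\le n_2$. Proposition \ref{prop:range} gives $k\le3$ and leaves three cases.

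\smallskip\noindent
Case 1: $k=2$ and $w_1=1$. Then $d=8$, and Proposition \ref{prop:minimal} gives $q=3$ and $n_1=9$. So $X_1$ is a regular simplex, and $X$ is similar to Lison\v ek's set by Theorem \ref{thm:main}.

\smallskip\noindent
Case 2: $k=3$ and $w_1=3$. Then $d\le26$, and \eqref{eq:B} reads $(n_1-1)(d-24)=2d$. If $d=25$, then $n_1=51$ and $q^2=17$, although $q$ is rational. If $d=26$, then $n_1=27$ and $X_1$ is a regular simplex, contrary to Theorem \ref{thm:main}.

\smallskip\noindent
Case 3: $k=3$ and $w_1=4$. Then $d=24$ by \eqref{eq:B}. Proposition \ref{prop:minimal} gives $q\in\{-3,3,4\}$ and $5\mid q(q+2)$. So $q=3$, $n_1=36$ and $n_2=81$. By \eqref{eq:t}, $t_1=3$. Hence $\rho_1=2$, $p_{11}=1$ and $p=2/3$.

The matrix $M=3I-G_{11}=J-A_{11}$ is a symmetric $0$--$1$ matrix with unit diagonal, and $M^2=3M$ by \eqref{eq:G}. So it is the matrix of an equivalence relation with classes of size $3$. Thus $X_1$ is the set of vectors $u_{i,\xi}$ of Example \ref{ex:117}.

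A point $y\in X_2$ has inner product $\frac13$ or $-\frac23$ with each $u_{i,\xi}$. Since $\sum_\xi u_{i,\xi}=0$, the value $-\frac23$ occurs exactly once for each $i$. So $y=y_c$ for a word $c$. By the computations in Example \ref{ex:117}, these $81$ words form an admissible code $\mathcal C$, and $X=X(\mathcal C)$.
\end{proof}

\begin{remark}
There are more than $10^{10}$ main classes of Latin squares of order $9$ \cite{MMM}. So uniqueness fails badly for type $(3,2;3)$.
\end{remark}

\section{Discussions}

Our classification is complete when one layer is a simplex, and when $d\le47$. We have not settled the following problems.

(1) Do layered two-distance sets exist only in dimensions $8$ and $24$? The first undecided case is $d=48$. There Proposition \ref{prop:minimal} forces $q=5$, with layers of sizes $225$ and $400$. The numerical conditions of Section 3 cannot decide the question on their own. They are satisfied for every odd $q\ge3$ by
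\[
k=\tfrac12(q+1)^2,\qquad d=4K,\qquad t_1=\tfrac14(k-1)(q^2-1),\qquad t_2=\tfrac14k(q^2+1),
\]
with $n_1,n_2$ as in Proposition \ref{prop:minimal}.

(2) Does the family of Theorem \ref{thm:structure}(3) have a member with $k>3$? For $k=9$ it would have $351+3888$ points in $\R^{312}$.

(3) Suppose that a two-distance set is the disjoint union of a regular simplex and an embedded strongly regular graph as in (Q1), and that the two centers differ. Must it be similar to Example \ref{ex:34}?

\end{document}
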